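\documentclass[twocolumn,aps,prb,amsfonts,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{N\'eel order without a thermodynamic singularity in the antiferromagnet on planar random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising antiferromagnet on annealed planar $\phi^3$ graphs without tadpoles and self-energies. Simulations by Weigel and Johnston suggested that it enters a critical phase through a Kosterlitz-Thouless transition near $\beta=2.5$, but left open whether any transition exists for infinite graphs. We prove that the system does order. It is paramagnetic for $\beta\le 0.549$ and has true long-range N\'eel order for all $\beta\ge 2.36$, with an order parameter tending to one at zero temperature. The free energy, which we give in closed form, is nevertheless analytic at every positive temperature. Baby universes make the overlap susceptibility diverge at least as the square root of the volume throughout the ordered phase, so that such growth is no sign of criticality. The proof combines exact disc amplitudes with a Peierls argument for the fluctuating surface.
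\end{abstract}

\maketitle

\section{Introduction}

Spin systems on fluctuating planar lattices are among the few interacting models on random graphs that can be solved exactly. The Ising ferromagnet was treated by Kazakov and Boulatov \cite{kazakov}, and by Burda and Jurkiewicz \cite{burda} for $\phi^3$ graphs free of tadpoles and self-energies. The subject has since been put on a rigorous footing through bijections \cite{bms}, functional equations \cite{bbm} and local limits \cite{ams,chen}. For the ferromagnet, the onset of order is signalled by a third-order singularity of the free energy.

Antiferromagnets are less well understood, since loops of odd length frustrate them. An early argument held that this removes the transition on $\phi^3$ and $\phi^4$ graphs \cite{johnston}. In apparent agreement, the rigorous analyses for spins on the vertices of triangulations \cite{bbm,ams} and of four-valent maps \cite{tokka} find no singularity at antiferromagnetic coupling. Weigel and Johnston \cite{wj} pointed out, however, that annealed graphs can adapt to the spins. Their simulations of the $\phi^3$ model showed N\'eel order below a pseudo-critical point $\beta\approx2.5$, a size-independent specific heat, and a susceptibility that keeps growing with size on the cold side. They conjectured a Kosterlitz-Thouless transition to a critical phase, noting that its survival in the thermodynamic limit was unproven. To our knowledge, long-range order has been neither proved nor excluded for this model.

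Here we show that the transition exists, that the low-temperature phase is ordered rather than critical, and that the free energy does not register the change. Several ideas are borrowed. The annealed measure is a planted ensemble, analogous to the Nishimori line of spin glasses \cite{nishimori}, and transitions invisible in the annealed free energy are familiar from planted mean-field models \cite{zk}. Our contour estimate adapts the threshold argument for the toric code \cite{dklp}. As the lattice is random, we count contours by gluing two discs, as is done for self-avoiding paths on random maps \cite{bg,cc}. The disc amplitudes are those of the O(1) model \cite{gk,ezj}, and no novelty is claimed for its solvability. What has to be added is control of these amplitudes at antiferromagnetic coupling, uniformly in the perimeter, and a way of passing from a convergent contour sum to order of individual spins.

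Section~\ref{sec:model} defines the order parameter and states the results. In Sec.~\ref{sec:disc} we compute the disc amplitudes and the free energy. Section~\ref{sec:neel} establishes the properties of the ordered phase, and we conclude in Sec.~\ref{sec:concl}.

\section{Annealed antiferromagnet on fat graphs\label{sec:model}}

\subsection{Ensemble and order parameter}

Let $\mathcal G_N$, with $N\ge4$ even, be the set of rooted three-connected cubic maps on the sphere with $N$ vertices. These are the $\phi^3$ graphs without tadpoles and self-energies. Their duals are the \emph{simple} triangulations, which have no loops or multiple edges. Spins $\sigma_i=\pm1$ sit on the vertices of $G\in\mathcal G_N$, with $\mathcal H=\sum_{\langle i,j\rangle}\sigma_i\sigma_j$. For $0<\beta<\infty$ we put $t=-\tanh\beta\in(-1,0)$ and, for any graph with $n$ vertices,
\begin{equation}
z(G)=2^{-n}\sum_\sigma\prod_{\langle i,j\rangle}(1+t\sigma_i\sigma_j)=\sum_{\omega}t^{|\omega|}>0 .
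\label{eq:z}
\end{equation}
The last sum runs over edge sets $\omega$ of even degree at every vertex. The annealed partition function is $2^N(\cosh\beta)^{3N/2}T_N$, where $T_N=\sum_{G\in\mathcal G_N}z(G)$. We write $\langle\cdot\rangle_G$ for the thermal average on $G$, and $\E$ for the average over graphs with probabilities $z(G)/T_N$.

A typical graph has no sublattices. We therefore call any choice of signs $\epsilon_i(G)=\pm1$, depending on the graph alone, a \emph{staggering}, and set $m_\epsilon=N^{-1}\sum_i\epsilon_i\sigma_i$. We also use the overlap $q=N^{-1}\sum_i\sigma_i\sigma_i'$ of two independent replicas on the same graph, and
\begin{equation}
Q_N=\E\langle q^2\rangle_G=N^{-2}\,\E\sum_{i,j}\langle\sigma_i\sigma_j\rangle_G^2 .
\end{equation}
These quantities satisfy
\begin{equation}
Q_N\le\max_\epsilon\E\langle m_\epsilon^2\rangle_G\le Q_N^{1/2}.
\label{eq:equiv}
\end{equation}
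The first inequality follows on averaging over $\epsilon=\sigma'$, and the second is the Cauchy-Schwarz inequality. Thus some staggered magnetisation survives as $N\to\infty$ exactly when $\liminf Q_N>0$. This is what we mean by \emph{N\'eel order}. In a critical phase one would have $Q_N\to0$.

\subsection{Phase structure}

With $\Pi_0=12-12v^2-6v^3-v^4$, define $v\in(-1,0)$ and $g_c>0$ by
\begin{equation}
\begin{split}
t&=\frac{v(2+v)(8-4v-7v^2)}{\Pi_0},\\
g_c^2&=\frac{\Pi_0^3}{64(2+v)^8(1-v)^4}.
\end{split}
\label{eq:crit}
\end{equation}
We shall prove the following statements.
\begin{itemize}
\item {\bf Free energy}: For every $0<\beta<\infty$,
\begin{equation}
T_N\sim C(\beta)\,g_c^{-N}N^{-5/2},\qquad C(\beta)>0 .
\label{eq:TN}
\end{equation}
The free energy per spin, given by $-\beta f=\ln2+\frac32\ln\cosh\beta-\ln g_c$, is real-analytic on this whole range.
\item {\bf Paramagnetic phase}: If $\tanh\beta<1/2$, then $Q_N=O(1/N)$.
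\item {\bf N\'eel phase}: If $\cosh\beta\ge16/3$, in particular if $\beta\ge2.36$, then $\liminf Q_N>0$.
\item {\bf Saturation}: If $\epsilon(G)$ is any ground state of $G$, then $\liminf_N\E\langle m_\epsilon^2\rangle_G=1-O(e^{-\beta})$ as $\beta\to\infty$. By (\ref{eq:equiv}) the same holds for $Q_N$.
\item {\bf Susceptibility}: At any $\beta$ with N\'eel order, there is $c(\beta)>0$ such that for large $N$
\begin{equation}
\chi_N=N\,\E\big[\langle q^2\rangle_G-\langle|q|\rangle_G^2\big]\ge c(\beta)N^{1/2}.
\label{eq:chi}
\end{equation}
\end{itemize}

The paramagnetic statement is standard and holds graph by graph. The modulus of $\langle\sigma_i\sigma_j\rangle_G$ is at most the ferromagnetic correlation \cite{ginibre}, which is at most the sum of $|t|^{\rm length}$ over self-avoiding paths from $i$ to $j$ \cite{fisher}. At most $3\cdot2^{n-1}$ such paths of length $n$ start at $i$, so $\sum_j|\langle\sigma_i\sigma_j\rangle_G|$ is bounded for $|t|<1/2$.

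Below, $C$ and $c_0$ denote positive constants that may change from line to line. They may depend on $\beta$, except in Sec.~\ref{sec:zero}.

\section{Disc amplitudes and free energy\label{sec:disc}}

A \emph{disc} $\Delta$ with $\ell\ge3$ legs is the dual of a rooted simple triangulation of an $\ell$-gon, chords being allowed. Its weight $z(\Delta)$ involves the internal edges only. Let $D_\ell(n)$ be the total weight of discs with $n$ vertices, and $D_\ell=\sum_nD_\ell(n)g^n$. Only $n\equiv\ell\pmod2$ contributes. For $\ell=3$ we also need
\[
E=\sum_\Delta g^{|\Delta|}z(\Delta)\langle\sigma_1\sigma_2\rangle_\Delta ,
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the spins carrying the legs. Deleting the root vertex of a closed graph gives
\begin{equation}
T=\sum_NT_Ng^N=g(D_3+3t^2E),
\label{eq:T}
\end{equation}
with the graph of two vertices included as $T_2$.

\subsection{Solution of the loop equations}

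Tadpoles and self-energies are removed by counterterms \cite{bipz}. Consider unrestricted planar diagrams in which every component is attached to an external leg. Edges are empty, with weight $a$, or occupied, with weight $b$. Cubic vertices have weight $g$ and meet zero or two occupied edges. An empty edge may also end in a univalent vertex of weight $h$. Let $M_m$ count diagrams with $m$ empty legs, and $H_{mn}$ those with two occupied legs separating $m$ and $n$ empty ones. Following one leg inwards gives
\begin{align}
\frac{M_{m+1}}a&=\sum_{r=0}^{m-1}M_rM_{m-1-r}+hM_m\nonumber\\
&\quad+gM_{m+2}+gH_{m0},\label{eq:loop1}\\
\frac{H_{mn}}b&=M_mM_n+g(H_{m+1,n}+H_{m,n+1}),\label{eq:loop2}
\end{align}
with $M_0=1$. If $a,b,h$ are power series in $g$ with $h=O(g)$, these equations have a unique power-series solution, by induction on the order in $g$ and then on $m$. It therefore suffices to exhibit one.

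Introduce parameters $v$ and $d=\theta v^2$, put $u=1-v$ and $s=v+d$, and let
\begin{align*}
P&=2v^2u-d(1-4v+5v^2)+d^2(4-3v)-d^3,\\
L&=2v^2u+2vd(1-2v)+d^2 .
\end{align*}
We relate them to the couplings by
\begin{equation}
t=\frac{sL}P,\qquad g^2=\frac{dP^3}{16s^8u^4}.
\label{eq:par}
\end{equation}
Since $t=v+O(\theta)$ and $g^2=\theta/2u+O(\theta^2)$, this defines $v$ and $\theta$ as analytic functions of small $g^2$ at fixed $t$. Set
\[
A=\frac{dP}{4gs^3u^2},\quad c=\frac{A(uv+2d)}{ds},\quad k=-\frac P{2s^3},
\]
so that $A^2=ds^2/P$ and $gA^3=d^2/4su^2$. Choose $1/b=2gc$, $1/a=k+1/b$ and $h=-g(1+t)$. At $g=0$ one has $a=1$, $b=t$ and $A/g=t$. Now consider the curve
\begin{equation}
\begin{split}
x(p)&=c+A(1-2p)\Big[\frac1{p(1-p)}-\frac ud\Big],\\
W(p)&=\frac p{As}\Big[v-p+\frac d{1-p}\Big].
\end{split}
\label{eq:curve}
\end{equation}
Direct substitution gives $x(1-p)=2c-x(p)$ and $W(p)-W(1-p)=2k[x(p)-c]$. Expansion at $p=0$ gives
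\begin{equation}
x=1/W+W+O(W^2).
\label{eq:norm}
\end{equation}

With $\xi=d(x-c)/2uA$, the three preimages $p_1,p_2,p_3$ of a point $x$ are the roots of
\[
p^3-\Big(\frac32+\xi\Big)p^2+\Big(\frac12+\xi+\frac du\Big)p-\frac d{2u}.
\]
Their symmetric functions yield
\begin{multline*}
As\,[W(p_1)+W(p_2)+W(1-p_3)]\\=-\xi^2-u\xi+\frac14-\frac u2-d+\frac{2d}u .
\end{multline*}
At $x=0$ the right side equals $d(P+sL)/4u^2s^2=Asg(1+t)$. Comparing the other two coefficients as well, we find
\begin{equation}
W(p_1)+W(p_2)+W(1-p_3)=x/a-h-gx^2 .
\label{eq:saddle}
\end{equation}

For small $g$ and $p=A\zeta$, the curve reads $x=\zeta+1/\zeta+O(g)$, $W=\zeta+O(g)$. Hence the branch $W(x)\sim1/x$ is holomorphic for $|x|\ge3$ and analytic in $g$. For $|x|\le3$, two roots $p_1,p_2$ have $1/4<|\zeta|<4$, while $W(1-p_3)=W(2c-x)$. By (\ref{eq:saddle}), on $|x|=3$,
\[
W(x)\big[x/a-h-gx^2-W(x)-W(2c-x)\big]
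\]
equals $W(p_1)W(p_2)$. This is symmetric in the two roots and so extends holomorphically to $|x|\le3$. Define, by integrals over circles of radius three,
\begin{align*}
M_m&=\oint\frac{dx}{2\pi i}\,x^mW(x),\\
H_{mn}&=\oint\frac{dx}{2\pi i}\oint\frac{dy}{2\pi i}\,\frac{x^my^nW(x)W(y)}{1/b-g(x+y)} .
\end{align*}
Then (\ref{eq:loop2}) is immediate, and (\ref{eq:loop1}) is Cauchy's theorem for $x^mW(p_1)W(p_2)$. These are therefore the diagram sums.

Equation (\ref{eq:norm}) says that $M_1=0$ and $M_2=1$, and (\ref{eq:loop1}) with $m=0$ then gives $H_{00}=t$. So the tadpoles cancel, and the full propagators are $1$ and $t$. Removing maximal tadpoles and then maximal self-energies reduces a connected diagram with $\ell\ge3$ legs to a disc, weighted as in (\ref{eq:z}). The planar relation between full and connected amplitudes \cite{bipz} becomes
\begin{equation}
x=\frac1W+W+\sum_{\ell\ge3}D_\ell W^{\ell-1},
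\label{eq:R}
\end{equation}
which determines all $D_\ell$.

Likewise $M_3=D_3$ and $H_{10}=H_{01}=t^2E$. Equations (\ref{eq:loop1}) with $m=1$ and (\ref{eq:loop2}) with $m=n=0$ now give
\begin{equation}
k=\frac1a-\frac1b=1-\frac1t+g\big[D_3+(t^2-2t)E\big].
\label{eq:k}
\end{equation}
The mean of the three products $\sigma_1\sigma_2,\sigma_2\sigma_3,\sigma_1\sigma_3$ lies in $[-1/3,1]$. By rotation symmetry, so does the ratio of corresponding coefficients of $E$ and $D_3$. Comparing (\ref{eq:T}) with (\ref{eq:k}), the coefficients $k_N$ of $k$ satisfy
\begin{equation}
\tfrac34k_N\le T_N\le\tfrac32k_N,\qquad N\ge2 .
\label{eq:comp}
\end{equation}

\subsection{Critical line}

We follow the solution in the rectangle $-1\le v\le0$, $0\le\theta\le1/2$. There $P/v^2$ decreases in $\theta$ to the positive value $\Pi_0/8$, and $L/v^2$ and $s/v$ are positive. The sides $v=0$ and $v=-1$ have $t=0$ and $t=-1$. On the side $\theta=1/2$, Eq.~(\ref{eq:par}) reduces to (\ref{eq:crit}), and
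\begin{equation}
\begin{split}
\frac{dt}{dv}&=\frac{24(1+v)\Pi_1}{\Pi_0^2},\\
\Pi_1&=8-8v-11v^2+5v^3+6v^4+v^5 .
\end{split}
\label{eq:dt}
\end{equation}
We have $\Pi_1>0$ on $[-1,0]$, because $8+8|v|\ge11v^2+5|v|^3$ and $6v^4\ge|v|^5$, never both with equality. Thus (\ref{eq:crit}) defines $v$ and $g_c$ as analytic functions of $t\in(-1,0)$.

Write $\{F,G\}=\partial_dF\,\partial_vG-\partial_vF\,\partial_dG$. Differentiating and expanding gives
\begin{align}
\{\ln g^2,\ln|t|\}&=\frac{2(v^2-2d)(u-4d)R}{dsuPL},\label{eq:J1}\\
\{\ln k,\ln|t|\}&=-\frac{2v(v^2-2d)(u-4d)(u-2d)}{sPL},\label{eq:J2}
\end{align}
where $R=2v^2(u-d)^2+ud^2(1+v-d)$. For $-1<v<0$ one has $u-4d\ge(1+v)(1-2v)>0$. Also $R>0$, since its first term is positive and at least $4d$, while $ud^3\le d/2$.

The map $(v,\theta)\mapsto(t,g^2)$ is therefore locally invertible for $-1<v<0$ and $\theta<1/2$. As $g^2$ increases at fixed $t\in(-1,0)$, the solution cannot approach $v=0$ or $v=-1$, or return to $\theta=0$. It continues analytically until it reaches $\theta=1/2$, at $g=g_c$. By (\ref{eq:dt}) the level curve of $t$ crosses this side transversally, and the zero of (\ref{eq:J1}) is simple. Hence $\vartheta=(1-g^2/g_c^2)^{1/2}$ is an analytic coordinate on the level curve near the crossing.

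The ratio of (\ref{eq:J2}) and (\ref{eq:J1}) is
\[
Y=\frac{\partial\ln k}{\partial\ln g^2}\Big|_t=-\frac{vdu(u-2d)}R .
\]
It stays finite, so $k$ has no term linear in $\vartheta$. Consequently $L/s^2=-2tk$ is stationary along the level curve at the crossing. Its derivatives with respect to $d$ and $v$ are $-2v^2(1-2d)/s^3$ and $-2v[v^2-d(1-3v)+4d^2]/s^3$. The tangent direction is thus
\[
\delta=2u\,\partial_v-v(1+2v)\,\partial_d ,
\]
a non-zero multiple of $\partial_\vartheta$. At $d=v^2/2$ one finds
\begin{equation}
\delta\ln Y=-\frac{v(4-6v-3v^2+v^3)\,\Pi_1}{4(1-v-v^2)R},
\label{eq:dY}
\end{equation}
which is positive for $-1\le v<0$. So $k$ has a non-zero term of order $\vartheta^3$.

The $k_N$ are positive, and Pringsheim's theorem shows that $g_c$ is the radius of convergence of $k$. By (\ref{eq:T}), (\ref{eq:R}) and (\ref{eq:k}), $T$ and all $D_\ell$ are analytic in $\vartheta$. By (\ref{eq:comp}), $T$ also has radius $g_c$, no term in $\vartheta$, and a non-zero term in $\vartheta^3$.

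Joining a new vertex to all corners of an $\ell$-gon closes it into a simple triangulation, whence $(1+t)^{2\ell}D_\ell(n)\le T_{n+\ell}$. So each $D_\ell$ converges at $g_c$ together with its first derivative, and has no term in $\vartheta$ either.

As checks, (\ref{eq:crit}) gives Tutte's value $g_c^2=27/256$ at $t=0$ \cite{tutte}. At $t=-1$ only bipartite graphs contribute, with $z=2^{1+N/2}$, and $1/2g_c^2=512/125$ is their known growth rate \cite{tutte}. Continued to $v=1/2$, it gives $t=85/131$, the ferromagnetic critical point $e^{2|\beta|}=108/23$ of Ref.~\onlinecite{burda}.

\subsection{Long boundaries}

We next bound the growth of $D_\ell(g_c)$ with $\ell$. On the critical line write $v=-2y(1+y)$, with $0<y<3/8$. The function
\[
As\,W'(p)=v-2p+d/(1-p)^2
\]
decreases for $p\le0$ and vanishes at $p=-y$. Since $As>0$, $W$ increases from $0$ to $W_c=W(-y)$, with non-zero derivative, as $p$ runs from $0$ towards $-y$. The series in (\ref{eq:R}) is therefore analytic along $[0,W_c)$. Its coefficients are non-negative, so by Pringsheim's theorem $\limsup_\ell D_\ell(g_c)^{2/\ell}\le\mu$, where
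\begin{equation}
\mu=W_c^{-2}=\frac{64(1-2y^2-y^3)^4}{\Pi_0\,(1-2y^2)^2}<\frac{16}3 .
\label{eq:mu}
\end{equation}
To verify the inequality put $w=1-2y^2$, and use $(w-y^3)^4/w^2\le w^2-4wy^3+6y^6$ together with
\begin{multline*}
\tfrac14\Pi_0-3(w^2-4wy^3+6y^6)\\=y^4(8-4y-30y^2-16y^3-4y^4)>0 .
\end{multline*}

The Peierls argument needs a bound uniform in both area and perimeter. We claim that for every $\lambda>\sqrt\mu$,
\begin{equation}
D_\ell(n)\le C\lambda^\ell g_c^{-n}n^{-5/2}\quad\text{for all }\ell,n .
\label{eq:unif}
\end{equation}

Consider first the neighbourhood of $g_c$. By (\ref{eq:curve}), (\ref{eq:R}) and Cauchy's estimate, $|D_\ell|\le C^\ell$ on a fixed disc $|\vartheta|\le r$. On the radius $[0,r]$ we have the better bound $|D_\ell|\le D_\ell(g_c)\le C\lambda_1^\ell$, with $\sqrt\mu<\lambda_1<\lambda$. The two-constants theorem \cite{ransford} bounds $\ln|D_\ell|$ in the slit disc by the mean of the logarithms of these two bounds, weighted with harmonic measure. The harmonic measure of the slit tends to one as $\vartheta\to0$. Hence $|D_\ell|\le C\lambda^\ell$ on a smaller disc independent of $\ell$. There $D_\ell$ is an affine function of $\vartheta^2$ up to an error $O(\lambda^\ell|\vartheta|^3)$. The point $-g_c$ is covered by parity.

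For the rest of the circle $|g|=g_c$, split $D_3$ into eight series $\Gamma_\alpha$ according to the values $\alpha$ of $(\sigma_1,\sigma_2,\sigma_3)$. Each has non-negative coefficients, positive at $g^3$ and $g^5$. Three-cycles of a simple triangulation do not cross. Emptying the maximal ones other than the boundary gives
\[
\Gamma=g\Gamma^{(1)}+\Phi(\Gamma),\qquad D_\ell=\Phi_\ell(\Gamma)\quad(\ell\ge4).
\]
Here $g\Gamma^{(1)}$ is the single vertex, $\Phi$ and $\Phi_\ell$ are power series with non-negative coefficients, and all terms of $\Phi$ have degree at least three. Differentiating at $g_c$ gives $\Phi'(\Gamma)\Gamma'\le\Gamma'$ with $\Gamma'$ finite and positive. So the matrix $\Phi'(\Gamma(g_c))$ has spectral radius at most one.

At a point $g\ne\pm g_c$ of the circle, $|\Gamma_\alpha(g)|<\Gamma_\alpha(g_c)$ for all $\alpha$. There $\Phi$ is analytic and the spectral radius is less than one. The implicit function theorem continues $\Gamma$, and with it $T$, to a neighbourhood in which these strict inequalities persist. In that neighbourhood $|D_\ell|\le D_\ell(g_c)$ for all $\ell$.

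We now apply the transfer theorem \cite{fs} in the variable $X=g^2/g_c^2$. It states that a function analytic in $\{|X|<1+r,\ X\notin[1,\infty)\}$ and bounded there by $B|1-X|^\gamma$ has coefficients at most $CBn^{-\gamma-1}$, with $C$ depending only on $r$ and $\gamma$. After removing a factor $g$ for odd $\ell$ and subtracting the affine part, this proves (\ref{eq:unif}). Subtracting the $\vartheta^3$ term as well proves (\ref{eq:TN}), and shows that $g_c^nn^{5/2}D_\ell(n)$ converges along $n\equiv\ell$. The statement on the free energy follows.

\section{Low-temperature phase\label{sec:neel}}

\subsection{Domain walls}

Fix a ground state $\epsilon(G)$ for each graph and put $\tau_i=\epsilon_i\sigma_i$. A \emph{cluster} is a maximal connected set on which $\tau$ is constant. A \emph{contour} is the set of edges between $S$ and its complement $S^c$, where both sets are non-empty and connected. It is dual to a simple cycle of some length $\ell\ge3$, and it cuts $G$ into two discs. A contour is a \emph{wall} if $\tau$ changes sign across each of its edges.

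Let $U$ be a connected union of clusters and $j\notin U$. Then the component of $j$ in $G\setminus U$ is bounded by a wall, since its complement is connected. In particular, a wall separates $i$ from $j$ whenever $\tau_i\ne\tau_j$.

In the ground state at least half of the edges of any contour are satisfied, for otherwise reversing $S$ would lower the energy. If the contour is a wall, at least half of its edges are thus broken in $\sigma$. Broken edges have weight $1+t$ and satisfied ones $1-t$. Summing freely over the spins on both sides gives
\begin{equation}
\begin{split}
&z(G)\,{\rm Prob}({\rm wall}\,|\,G)\le b_\ell\,z(S)\,z(S^c),\\
&b_\ell=(1+t)^{\lceil\ell/2\rceil}(1-t)^{\lfloor\ell/2\rfloor}\le(\cosh\beta)^{-\ell}.
\end{split}
\label{eq:peierls}
\end{equation}
The ground state no longer appears on the right, so the sum over graphs factorises.

A rooted graph with a side $S$ and a marked contour edge is determined by two rooted discs and one of $3N$ root positions. Choose vertices $i,j$ uniformly and independently. The probability $\pi_K$ that they are separated by a wall with more than $K$ vertices on each side obeys
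\begin{equation}
\pi_K\le\frac{3}{NT_N}\sum_\ell\frac{b_\ell}\ell\sum_{K<n<N-K}\!\!\!\!n\bar n\,D_\ell(n)D_\ell(\bar n),
\label{eq:sum}
\end{equation}
where $\bar n=N-n$.

Assume now that $\cosh\beta>\mu$. By (\ref{eq:mu}) this holds whenever $\cosh\beta\ge16/3$. Choose $\mu<\lambda^2<\cosh\beta$. By (\ref{eq:TN}) and (\ref{eq:unif}), the term with $n\le N/2$ is at most $C(\lambda^2/\cosh\beta)^\ell n^{-3/2}$. Therefore
\begin{equation}
\pi_K\le CK^{-1/2}\quad\text{uniformly in }N .
\label{eq:pi}
\end{equation}

\subsection{N\'eel order}

Equation (\ref{eq:pi}) excludes large walls, but not small ones around $i$ or $j$. We first remove those by forming block spins. Call a cluster \emph{large} if it has more than $K$ vertices, and \emph{small} otherwise. Let $\bar\tau_i$ be the value of $\tau$ at the nearest vertex of a large cluster, with ties broken in a fixed order. If there is no such vertex within distance $K$, put $\bar\tau_i=\tau_i$. Given $G$, this is an odd function of the spins within distance $2K$ of $i$.

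Suppose that $i$ and $j$ are more than $3K$ apart and that the event defining $\pi_K$ does not occur. We claim that $\bar\tau_i=\bar\tau_j$. Let $U_i$ be the component of $i$ in the union of the small clusters, empty if $i$ lies in a large one. If $|U_i|>K$, adding clusters one at a time produces a connected union $U\ni i$ with $K<|U|\le2K$. It misses the ball of radius $K$ around $j$, and so yields an excluded wall. Hence $|U_i|\le K$, and $\bar\tau_i$ is the sign of a large cluster $V_i$ that touches $U_i$ or contains $i$. The same holds at $j$. If $V_i\ne V_j$, then $U_i\cup V_i$ and $U_j\cup V_j$ are disjoint, connected and larger than $K$, which again yields an excluded wall. This proves the claim.

Fix $K$ so large that $\pi_K\le1/8$, and let $J=3\cdot2^{2K}$. The degrees are bounded, so $i$ and $j$ are more than $2J$ apart with probability tending to one. For large $N$ we obtain
\begin{equation}
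\sum_G\sum_{{\rm dist}(i,j)>2J}z(G)\,|\langle\bar\tau_i\bar\tau_j\rangle_G|\ge\tfrac12N^2T_N .
\label{eq:block}
\end{equation}

To pass from block spins to single spins we use the freedom to change the graph locally. Replace a vertex by a disc $\Delta$ with three legs, which preserves three-connectivity. In the expansion (\ref{eq:z}), the three edges at that vertex have four even states. The replacement multiplies their weights by the components of
\[
z(\Delta)\big(1,\langle\sigma_1\sigma_2\rangle_\Delta,\langle\sigma_1\sigma_3\rangle_\Delta,\langle\sigma_2\sigma_3\rangle_\Delta\big).
\]

There are four discs of seven vertices whose vectors span $\mathbb R^4$. Indeed, in a triangle all three correlations equal $\rho=t/(1-t+t^2)\in(-1/3,0)$. If corners $1$ and $2$ of a triangle are themselves replaced by triangles, then
\begin{align*}
\langle\sigma_1\sigma_2\rangle&=\frac{\rho^2(t+t^2)}{1+\rho^2t^3},\\
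\langle\sigma_1\sigma_3\rangle=\langle\sigma_2\sigma_3\rangle&=\frac{\rho t+\rho^2t^2}{1+\rho^2t^3}.
\end{align*}
These differ, since $\rho t(\rho-1)\ne0$. The three rotations of this disc therefore span the hyperplane on which the mean of the last three components is a fixed multiple of the first. This multiple is at most $7t^2/8$, because $\rho^2t<0<\rho t<t^2$ and $\rho^2<1/9$. The fourth disc is a cube with one vertex deleted. It is bipartite and its legs are at mutual distance two, so its correlations are ferromagnetic ones. By Griffiths' inequality \cite{ginibre} they are at least $t^2$, and its vector lies outside the hyperplane.

Let $\Lambda_i$ consist of the first $J$ vertices of a breadth-first search from $i$. It contains the ball of radius $2K$, and it is disjoint from $\Lambda_j$ for the pairs in (\ref{eq:block}). Expand $\bar\tau_i$ into odd monomials in the spins of $\Lambda_i$, with coefficients bounded by one. Each monomial is $\sigma_i$ times a product of factors $\sigma_l\sigma_{l'}$, where $l\in\Lambda_i\setminus\{i\}$ and $l'$ is its parent in the search tree. Such a factor turns $1+t\sigma_l\sigma_{l'}$ into $t+\sigma_l\sigma_{l'}$. It thus multiplies the weight of an edge set by $t$ if that edge is empty, and by $1/t$ if it is occupied. This is a function of the four states at $l$, and hence a linear combination of our four vectors. So is the constant function, which we use at the remaining vertices of $\Lambda_i\setminus\{i\}$.

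Treating $j$ in the same way, we arrive at the identity
\begin{equation}
z(G)\langle\bar\tau_i\bar\tau_j\rangle_G=\sum_{G'}\kappa(G')\,z(G')\langle\sigma_i\sigma_j\rangle_{G'} .
\label{eq:surgery}
\end{equation}
Here $G'$ runs over the graphs obtained by replacing each vertex of $\Lambda_i\cup\Lambda_j$ other than $i,j$ by one of the four discs. The coefficients $\kappa$ are bounded in terms of $K$ and $t$, and every $G'$ has $N'=N+12(J-1)$ vertices.

A triple $(G',i,j)$ arises in a bounded number of ways, since $G$ is recovered by contracting sets within bounded distance of $i$ and $j$. Inserting (\ref{eq:surgery}) into (\ref{eq:block}) and using the Cauchy-Schwarz inequality gives
\[
\tfrac12N^2T_N\le CN'^2\,T_{N'}\,Q_{N'}^{1/2}.
\]
The ratio $T_{N'}/T_N$ is bounded by (\ref{eq:TN}). Hence $\liminf Q_N>0$, which proves N\'eel order.

\subsection{Zero-temperature limit\label{sec:zero}}

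For the ground-state staggering, $1-\E\langle m_\epsilon^2\rangle_G\le2\pi_0$. Let $Y_\ell=\partial D_\ell/\partial\ln g^2$ and $Y_T=\partial T/\partial\ln g^2$, both at fixed $t$. At the critical point $\sum_nnD_\ell(n)g_c^n=2Y_\ell$. The ratio of the $n^{-5/2}$ amplitudes of $D_\ell$ and $T$ is the ratio of their $\vartheta^3$ terms, namely $\delta Y_\ell/\delta Y_T$. Dominated convergence in (\ref{eq:sum}) then gives
\begin{equation}
\limsup_{N\to\infty}\pi_0\le12\sum_{\ell\ge3}\frac{b_\ell}\ell\,Y_\ell\,\frac{\delta Y_\ell}{\delta Y_T}.
\label{eq:limit}
\end{equation}

As $\beta\to\infty$ the critical point tends to $(v,d)=(-1,1/2)$, where $A,d,s,u,P,L$ and $R$ are all non-zero. By (\ref{eq:comp}), $|\delta Y_T|\ge\frac34k\,|\delta Y|$, and this stays away from zero by (\ref{eq:dY}).

In a fixed complex neighbourhood of $(-1,1/2)$ the $D_\ell$ are holomorphic and bounded by $C^\ell$. By (\ref{eq:J1}) and Cauchy's estimate, the same is true of
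\[
(v^2-2d)(u-4d)Y_\ell=\{D_\ell,\ln|t|\}\,\frac{dsuPL}{2R}
\]
in a smaller neighbourhood. This function vanishes on the real critical line, where $Y_\ell$ has a finite limit, and hence on the complex curve $v^2=2d$. Since $v^2-2d$ is a local coordinate, $(u-4d)Y_\ell$ is holomorphic too, and bounded by $C^\ell$ by the maximum principle.

On the critical line $u-4d=(1+v)(1-2v)$, and (\ref{eq:dt}) shows that $1+v$ is of order $(1+t)^{1/2}$. Thus $Y_\ell\,|\delta Y_\ell|\le C^\ell(1+t)^{-3/2}$. As $b_\ell\le2^\ell(1+t)^{\lceil\ell/2\rceil}$ and $\ell\ge3$, the sum (\ref{eq:limit}) is of order at most $(1+t)^{1/2}=O(e^{-\beta})$. This proves saturation.

\subsection{Baby universes and susceptibility}

Assume $\liminf Q_N>0$. Let $I(G)$ be the number of vertex sets $S$ with $N/3\le|S|\le N/2$ and exactly three boundary edges. These are macroscopic baby universes with minimal necks, and we count them as in Ref.~\onlinecite{jm}. Contracting either side to a vertex gives two graphs $G_1,G_2$ of our ensemble, and any two such graphs can be glued. Only a bounded number of edges is involved, so partition functions and Gibbs weights factorise up to bounded factors.

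Write $q=q_1+q_2$ for the contributions of the two sides, and $V(G)=\langle q^2\rangle_G-\langle|q|\rangle_G^2\le1$. Reversing one replica on $S$ changes the weight by a bounded factor. It changes $|q|$ by $2\min(|q_1|,|q_2|)\ge2|q_1q_2|$. Hence
\[
z(G)V(G)\ge c_0\,z(G_1)\langle q_1^2\rangle_{G_1}\,z(G_2)\langle q_2^2\rangle_{G_2}.
\]
Summing over graphs and necks, and using N\'eel order on both sides together with (\ref{eq:TN}), gives
\[
\E[IV]\ge\frac{c_0N}{T_N}\sum_{N/3\le n\le N/2}\!\!T_{n+1}T_{N-n+1}\ge c_0N^{-1/2},
\]
where $n$ is odd.

The same count gives $\E I\le CN^{-1/2}$. Two distinct necks do not cross. They cut $G$ into two ends of size at least $N/3$ and a middle part of some size $r$. The latter closes into a graph with $r+2$ vertices, two of them marked, and so has total weight at most $C(r+2)T_{r+2}$. Since $\sum_r(r+2)T_{r+2}\,g_c^{r}$ converges, $\E I^2\le CN^{-1/2}$. Finally,
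\[
\E V\ge\E V^2\ge\frac{(\E[IV])^2}{\E I^2}\ge c_0N^{-1/2},
\]
which is (\ref{eq:chi}).

\section{Conclusions\label{sec:concl}}

The annealed antiferromagnet on planar $\phi^3$ graphs passes from a paramagnetic to a N\'eel ordered phase at a positive temperature in the thermodynamic limit. This confirms the ordering proposed by Weigel and Johnston, but not the suggested nature of the transition. The system already has true long-range order at $\beta=2.36$ and keeps it at all lower temperatures, so $\beta\approx2.5$ is not the boundary of a critical phase. The free energy has no singularity anywhere, not even an essential one. This accords with the size-independent specific heat seen in the simulations. Equation (\ref{eq:chi}) shows that on these surfaces a zero-field susceptibility can grow as a power of the volume in a phase that is not critical.

Several questions remain open. We have confined the onset of order to $0.549<\beta<2.36$, but have neither located it nor determined its character. In particular, we do not exclude further structure inside this window. The analogy with the Nishimori line suggests a Nishimori point coupled to gravity, but this is only a conjecture. Our proofs concern spherical topology and the annealed average, and make no claim about the quenched spin-glass behaviour also studied in Ref.~\onlinecite{wj}.

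\end{document}
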